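\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\gord}{\gamma_{\mathrm{ord}}}
\DeclareMathOperator{\gtype}{gt}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Degree bounds for symbolic Rees algebras]{Optimal degree bounds for\\ symbolic Rees algebras of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
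Herzog, Hibi and Trung proved that the symbolic Rees algebra $\bigoplus_k(I^k:J^\infty)t^k$ is finitely generated for all monomial ideals $I$ and $J$. We determine how large the degrees of its generators can be. Let $e(n)=\lfloor n/2\rfloor\binom{n}{\lfloor n/2\rfloor+1}$. For ideals in $n\ge3$ variables with exponents at most $d$, where $d\ge 2$, the largest degree lies between $(cd\sqrt n)^{e(n)}$ and $(Cd\sqrt n)^{e(n)}$, with absolute constants $c,C>0$. For ordinary symbolic powers it lies between $(cd)^{e(n)}$ and $(Cd)^{e(n)}$. For saturated powers and fixed $n$ it has exact order $d^{n(n-2)}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, with graded maximal ideal $\mm$. The symbolic Rees algebra of an ideal $I$ with respect to an ideal $J$ is
\[
A=\bigoplus_{k\ge0}(I^k:J^\infty)t^k\subset S[t].
\]
The choice $J=\mm$ gives the saturated Rees algebra. Another choice of $J$ gives the algebra of the ordinary symbolic powers $I^{(k)}$, which retain the components of $I^k$ at the minimal primes of $I$. Such algebras need not be Noetherian. Lyubeznik \cite{Ly} showed that the ordinary symbolic Rees algebra of a squarefree monomial ideal is Noetherian, and Herzog, Hibi and Trung \cite[Theorem 3.2]{HHT} proved that $A$ is finitely generated for arbitrary monomial ideals $I$ and $J$.

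The purpose of this paper is to make the latter theorem effective, with bounds of the right size. The \emph{generation type} $\gtype(A)$ is the least $k\ge1$ such that the $S$-algebra $A$ is generated in degrees at most $k$. For vertex cover algebras, and so for ordinary symbolic powers of squarefree ideals, one has $\gtype(A)<(n+1)^{(n+3)/2}/2^n$ by \cite[Theorem 5.6]{HHT}. H\`a and Nguyen \cite{HN} gave further bounds for this class in terms of the symbolic polyhedron. Grifo and Seceleanu \cite[Problem 3.7]{GS} ask for effective bounds in general, and they quote the estimate of \cite{HHT} as apparently the best one known for monomial ideals. However, that estimate does not extend to all monomial ideals: Aslam \cite{As} showed that the generation type is unbounded already for $n=3$. For generic complete intersections Aslam also bounded the generation type of the normalization of $A$, and left open the problem of bounding that of $A$ itself.

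We say that a monomial ideal has \emph{exponents at most $d$} if none of its minimal generators is divisible by any $x_i^{d+1}$. Let $\gamma(n,d)$ be the largest value of $\gtype(A)$, where $I$ has exponents at most $d$ and $J$ is any monomial ideal. Let $\gord(n,d)\le\gamma(n,d)$ be the corresponding maximum for ordinary symbolic Rees algebras. Put
\[
e(n)=\Big\lfloor \frac n2\Big\rfloor\binom{n}{\lfloor n/2\rfloor+1}.
\]
Thus $e(n)=3,8,20,45,105$ for $n=3,\ldots,7$, and $e(n)\sim 2^n\sqrt{n/2\pi}$. Our main results, Theorems \ref{ordinary} and \ref{general}, say that there are absolute constants $c,C>0$ with
\begin{gather*}
(cd\sqrt n)^{e(n)}\le\gamma(n,d)\le(Cd\sqrt n)^{e(n)},\\
(cd)^{e(n)}\le\gord(n,d)\le(Cd)^{e(n)}
\end{gather*}
for all $n\ge3$ and $d\ge2$. For fixed $n$, both functions have exact order $d^{e(n)}$. This remains true if $d$ bounds the degrees of the generators of $I$ instead of their exponents. As a function of $n$, the first is doubly exponential already for $d=2$, and the second is doubly exponential for every fixed $d>1/c$.

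Section 1 contains a short effective proof of finite generation. It uses the Steinitz lemma in the manner of \cite{AB} and \cite{EW}. The exponent of $d$ which it gives is correct for saturated powers, but too large in general.

In Section 2 we obtain the exponent $e(n)$. We decompose a monomial of $A$ by subtracting a multiple of an extremal ray of an intersection of cones. This strategy comes from the work of Klein \cite{Kl} and of Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel \cite{CEPVW} on two-stage stochastic integer programs. The point in our setting is that a component in $h$ variables imposes a congruence only on the boundary of its Newton polyhedron, where the modulus has order at most $d^{h-1}$.

Section 3 gives the matching examples for ordinary and saturated powers, and treats unmixed ideals of a given height. As in the lower bounds for integer programs in \cite{Kl} and \cite{JKL}, the large degree is a least common multiple. Here we need a modulus of the largest possible order from every set of $h$ variables at once. In Section 4 we construct larger moduli from ill-conditioned matrices of the kind found by H\aa stad \cite{Ha} and by Alon and Vu \cite{AV}. They yield the additional factor $\sqrt n$ in Section 5.

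\section{Intersections of Rees algebras}

We write $\ee_i$ for the unit vectors, $\one$ for the all-ones vector, and $|a|$ for the sum of the coordinates of a vector $a$. For $F\subset[n]=\{1,\ldots,n\}$, let $a_F$ be the restriction of $a$ to $F$, and let $P_F=(x_i: i\in F)$. If $I$ is a monomial ideal, then $I_F=IS_{P_F}\cap S$ is obtained by setting $x_i=1$ for $i\notin F$ in the generators of $I$. If $I$ has exponents at most $d$, then so has $I_F$. The following is a variant of \cite[Lemma 3.1]{HHT}.

\begin{Lemma}\label{reduction}
Let $I$ be a monomial ideal, $J$ any ideal, and $\FF$ the family of maximal sets $F$ with $J\not\subset P_F$. Then $I^k:J^\infty=\bigcap_{F\in\FF}I_F^k$ for all $k$. Likewise, $I^{(k)}=\bigcap_F I_F^k$, where $P_F$ runs over the minimal primes of $I$.
\end{Lemma}

\begin{proof}
Take a monomial primary decomposition of $I^k$. The ideal $I_F^k=(I^k)_F$ is the intersection of the components whose prime lies in $P_F$. The ideal $I^k:J^\infty$ is the intersection of the components whose prime does not contain $J$. Both assertions follow.
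\end{proof}

Apart from trivial cases, we are therefore in the following situation, which we keep in this section and the next. We are given nonempty sets $F_1,\ldots,F_r\subset[n]$ with at most $h$ elements each. For each $j$ we have a nonzero ideal $I_j$ with exponents at most $d$, generated by monomials in the variables indexed by $F_j$. We put
\[
A=\bigoplus_{k\ge0}\Big(\bigcap_{j=1}^rI_j^k\Big)t^k .
\]
A monomial of $A$ is \emph{decomposable} if it is a product of two monomials of $A$ of positive degree in $t$. Then $\gtype(A)$ is the supremum of the degrees of the indecomposable monomials.

We use the Steinitz lemma in the form proved in \cite{GrS}. Given vectors of norm at most $1$ and with sum zero in a normed space of dimension at most $h$, one can order them so that all partial sums have norm at most $h$.

\begin{Proposition}\label{steinitz}
Let $r_i$ be the number of $j$ with $i\in F_j$, and let $\sigma=\sum_{i}\max\{r_i-1,0\}$. Then $\gtype(A)\le(4hd+1)^\sigma$.
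\end{Proposition}

\begin{proof}
Let $x^at^k\in A$ with $k>(4hd+1)^\sigma$. For each $j$ write $a_{F_j}=g_{j1}+\cdots+g_{jk}+s_j$, where the $g_{jl}$ are exponent vectors of minimal generators of $I_j$ and $s_j\ge0$. Each $g_{jl}$ differs from the mean of $g_{j1},\ldots,g_{jk}$ by at most $d$ in the maximum norm. Order the $g_{jl}$ by applying the Steinitz lemma to these differences, and put
\[
w_j(l)=g_{j1}+\cdots+g_{jl}+\lfloor ls_j/k\rfloor\qquad(0\le l<k),
\]
with coordinatewise rounding. All coordinates of $w_j(l)-(l/k)a_{F_j}$ lie in $(-hd-1,hd]$.

For each $i$ with $r_i>0$ fix $j(i)$ with $i\in F_{j(i)}$. The $\sigma$ integers $w_j(l)_i-w_{j(i)}(l)_i$, where $i\in F_j$ and $j\ne j(i)$, have absolute value at most $2hd$. Hence they all take the same values at two indices $l<l'$. This means that there is $b\in\NN^n$, supported on $\bigcup_jF_j$, with $b_{F_j}=w_j(l')-w_j(l)$ for all $j$. Both $x^bt^{l'-l}$ and $x^{a-b}t^{k-l'+l}$ belong to $A$, so $x^at^k$ is decomposable.
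\end{proof}

For $J=\mm$ the family $\FF$ consists of all subsets with $n-1$ elements, and $\sigma=n(n-2)$.

\begin{Corollary}\label{saturated}
If $n\ge 2$ and $I$ has exponents at most $d$, then the saturated Rees algebra of $I$ has generation type at most $(4nd)^{n(n-2)}$.
\end{Corollary}

\section{Upper bounds for the generation type}

Let $M_j$ be the matrix with columns $(\ee_i,0)$, $i\in F_j$, and $(g,1)$, where $g\in\NN^{F_j}$ runs over the exponent vectors of the minimal generators of $I_j$. Let $H_j$ be the monoid and $\Gamma_j$ the real cone generated by these columns. Then $x^a\in I_j^k$ if and only if $(a_{F_j},k)\in H_j$. The Newton polyhedron of $I_j$ is $\NP(I_j)=\{v\in\RR^{F_j}:(v,1)\in\Gamma_j\}$.

Put $q=(d+1)\sqrt h$. All minors of $M_j$ have absolute value at most $q^h$. For minors of order at most $h$ this is Hadamard's inequality. A nonzero minor of order $h+1$ reduces, after subtracting one column $(g,1)$ from the other such columns, to a determinant of order $h$ with entries in $[-d,d]$. Moreover, a minimal generator is determined by all but one of its exponents. So $M_j$ has at most $(d+1)^{h-1}+h\le2q^{h-1}$ columns.

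Part (b) of the next lemma is the proximity argument of Cook, Gerards, Schrijver and Tardos \cite{CGST}.

\begin{Lemma}\label{local}
Fix $j$.
\begin{enumerate}
\item[(a)] If $p$ is an integer vector and $p-(hd\one,0)\in\Gamma_j$, then $p\in H_j$.
\item[(b)] If $p\in H_j$ and $p=M_jz$ with a real vector $z\ge0$, then $p=M_jz'$ for an integer vector $z'\ge0$ with $\|z-z'\|_\infty\le2q^{2h-1}$.
\item[(c)] If $v$ is an interior point of $\NP(I_j)$ and $Nv$ is integral for a positive integer $N$, then $v-(Nhq^h)^{-1}\one\in\NP(I_j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $p-(hd\one,0)$ as a nonnegative combination of at most $h+1$ columns. The fractional parts of the coefficients of the columns $(g,1)$ add up to an integer $f\le h$. Round these coefficients down, omit the columns $(\ee_i,0)$, and add $f$ copies of one column $(g,1)$. We obtain an element of $H_j$ which is at most $p$ and has the same last coordinate. Hence $p\in H_j$.

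(b) Let $p=M_j\lambda$ with $\lambda\ge0$ integral. The intersection of $\ker M_j$ with a closed orthant containing $z-\lambda$ is a cone. By Cramer's rule its extremal rays are spanned by integer vectors with entries in $[-q^h,q^h]$. So $z-\lambda=\sum_i\theta_iu_i$ with $\theta_i\ge0$ and at most $2q^{h-1}$ such vectors $u_i$. The vector $z'=\lambda+\sum_i\lfloor\theta_i\rfloor u_i$ lies coordinatewise between $\lambda$ and $z$, and has the required properties.

(c) Each facet of $\Gamma_j$ is defined by a linear form whose coefficients are minors of $M_j$, up to sign. This form is at least $1/N$ at $(v,1)$ and at most $hq^h$ at $(\one,0)$.
\end{proof}

\begin{Theorem}\label{effective}
Let $E=\sum_j(|F_j|-1)$. Let $\rho\ge1$ be such that, for each $j$, any two vertices of $\NP(I_j)$ have Euclidean distance at most $\rho$. Then
\[
\gtype(A)<(n+1)\big(r^{n/2}\rho^E+4n^{n/2}q^{\kappa}\big),\qquad\text{where }\kappa=(n+3)(h-1)+2.
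\]
\end{Theorem}

\begin{proof}
We may drop unused variables and assume that $\bigcup_jF_j=[n]$. Let $x^at^k\in A$, where $k$ is at least the stated bound. The point $a/k$ lies in the polyhedron
\[
P=\{v\in\RR^n: v_{F_j}\in\NP(I_j)\text{ for all }j\}.
\]
It is therefore the sum of a nonnegative vector and a convex combination of at most $n+1$ vertices of $P$. So there are a vertex $v$ of $P$ and a number $\mu$ with $k/(n+1)\le\mu\le k$ such that
\begin{equation}\label{mu}
(a_{F_j},k)-\mu(v_{F_j},1)\in\Gamma_j\quad\text{for all }j.
\end{equation}
We shall split off a multiple of $(v,1)$ from $(a,k)$.

Call $j$ \emph{tight} if $v_{F_j}$ lies on the boundary of $\NP(I_j)$. For tight $j$, write $(v_{F_j},1)=M_jz_j$ with $z_j\ge0$. We choose $z_j$ so that the columns in its support are linearly independent, and so that $(g,1)$ occurs among them only if $g$ is a vertex of $\NP(I_j)$. The support has at most $|F_j|$ elements, since otherwise $v_{F_j}$ would be an interior point. Choose a column $(g_j,1)$ in the support and eliminate its coefficient by means of the last coordinate. This gives
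\begin{equation}\label{system}
v_{F_j}-B_jy_j=g_j\qquad(j\text{ tight}).
\end{equation}
Here $y_j$ consists of the other nonzero entries of $z_j$. The matrix $B_j$ has at most $|F_j|-1$ columns, which are linearly independent and have the form $g-g_j$ or $\ee_i$.

Regard \eqref{system} as a linear system in the unknowns $v$ and $y_j$. We claim that its solution is unique. On a line of solutions through the given one, the vectors $z_j$ stay nonnegative nearby, and the conditions for non-tight $j$ remain satisfied nearby. So $v$ stays in $P$ in both directions. As $v$ is a vertex, it is constant on the line, and then so are the $y_j$. This proves the claim.

Choose a nonsingular square subsystem of \eqref{system} in all the unknowns, and let $L$ be the absolute value of its determinant. Then $Lv$ and all $Lz_j$ are integral. Hadamard's inequality, applied to the columns, gives
\[
L\le r^{n/2}\rho^E.
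\]
Next, each tight $j$ confines $v$ to an affine subspace of $\RR^n$ by \eqref{system}, and these subspaces meet in one point. At most $n$ of them already meet in one point. Applying the same estimate to these indices alone, we find a positive integer
\begin{equation}\label{denominator}
N\le n^{n/2}q^{n(h-1)}
\end{equation}
such that $Nv$ is integral. By Cramer's rule, every nonzero entry of every $z_j$ is at least $1/(Nq^h)$.

Put $T=2Nq^{3h-1}$. Our assumption on $k$ gives $\mu\ge L+2T$. Hence there is a multiple $\ell$ of $L$ with $\ell\ge T$ and $\mu-\ell\ge T$. It remains to show that for every $j$ the integer vectors
\[
p'=\ell(v_{F_j},1)\quad\text{and}\quad p''=(a_{F_j},k)-p'
\]
belong to $H_j$.

Let $j$ be tight. Then $p'=M_j(\ell z_j)\in H_j$. By \eqref{mu} we have $(a_{F_j},k)=M_jz$ for some real $z\ge\mu z_j$. Take $z'$ as in Lemma \ref{local}(b). On the support of $z_j$, the entries of $z'-\ell z_j$ are at least $T/(Nq^h)-2q^{2h-1}=0$. The other entries are entries of $z'$. Thus $p''=M_j(z'-\ell z_j)\in H_j$.

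Let $j$ be non-tight. By \eqref{mu}, both $p'$ and $p''$ lie in $T(v_{F_j},1)+\Gamma_j$. Since $T/(Nhq^h)=2q^{2h-1}/h\ge hd$, Lemma \ref{local}(c) shows that both lie in $(hd\one,0)+\Gamma_j$. By Lemma \ref{local}(a) they belong to $H_j$.
\end{proof}

\begin{Corollary}\label{upper}
There is an absolute constant $C$ such that $\gamma(n,d)\le(Cd\sqrt n)^{e(n)}$ and $\gord(n,d)\le(Cd)^{e(n)}$ for all $n\ge3$ and $d\ge1$.
\end{Corollary}

\begin{proof}
In both cases of Lemma \ref{reduction} the sets $F_j$ form an antichain. If one of them is $[n]$, then $A$ is a Rees algebra. So we may assume that $h=\max_j|F_j|\le n-1$. The LYM inequality \cite{Lu} states that $\sum_j\binom n{|F_j|}^{-1}\le1$. Hence $E$ is at most the maximum of $f(i)=(i-1)\binom ni$. Since
\begin{equation}\label{ratio}
\frac{f(i+1)}{f(i)}=\frac{i(n-i)}{i^2-1}\qquad(2\le i<n),
\end{equation}
this maximum is $f(\lfloor n/2\rfloor+1)=e(n)$.

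We can always take $\rho=d\sqrt n$. For ordinary symbolic powers, $I_j$ is $P_{F_j}$-primary and so contains $x_i^d$ for all $i\in F_j$. Then every vertex $g$ of $\NP(I_j)$ satisfies $|g|\le d$, and we can take $\rho=2d$.

If $n\ge6$, then $\kappa\le n^2+n-4\le2\binom n3\le e(n)$. If $n=5$ and $h\le3$, then $\kappa\le18<e(5)$. In these cases $q^\kappa\le(2d)^{e(n)}n^{n^2}$. We have $r\le2^n$, and $e(n)$ grows exponentially. So each of the factors $n+1$, $r^{n/2}$, $4n^{n/2}$ and $n^{n^2}$ is at most the $e(n)$th power of an absolute constant, and Theorem \ref{effective} gives the assertion.

In the remaining cases it suffices, by Proposition \ref{steinitz}, to check that $\sigma\le e(n)$. By Sperner's theorem, $r_i\le2$ if $n=3$ and $r_i\le3$ if $n=4$. This gives $\sigma\le3$ and $\sigma\le8$. Finally let $n=5$ and, say, $F_1=\{1,2,3,4\}$. All the other $F_j$ contain $5$. Hence $r_5\le6$ and $r_i\le1+3$ for $i\le4$, so that $\sigma\le17$.
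\end{proof}

\begin{Remark}
The normalization of $A$ is spanned over $S$ by the monomials $x^at^k$ with $a\in kP$. There one may split off $N(v,1)$ as soon as $\mu>N$. By \eqref{denominator}, the normalization has generation type at most $(n+1)n^{n/2}q^{n(h-1)}$, which is similar to the bound in \cite{As}. The doubly exponential degrees found below are therefore caused by the failure of normality.
\end{Remark}

\section{Ordinary symbolic powers}

We say that a set $G\subset\NN^h$ has \emph{degree $w$} if $|g|=w\ge1$ for all $g\in G$. A positive integer $k$ is a \emph{period} of $G$ if some sum of $k$ elements of $G$, with repetitions allowed, is a multiple of $\one$. Every positive multiple of a period is a period.

\begin{Lemma}\label{period}
Let $2\le h<n$ and $w\ge1$. For each $h$-subset $F\subset[n]$, let $G_F\subset\NN^F$ be a set of degree $w$ which has a period. Let $Q_F$ be generated by the monomials $x^g$, $g\in G_F$, together with some monomials of degree greater than $w$ in the variables indexed by $F$. Then $A=\bigoplus_k(\bigcap_FQ_F^k)t^k$ has an indecomposable monomial whose degree is the least common period of the sets $G_F$.
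\end{Lemma}

\begin{proof}
Let $k$ be the least common period and $a=(kw/h)\one$. Then $x^at^k\in A$. Suppose that $x^at^k=(x^bt^l)(x^{a-b}t^{k-l})$ in $A$, with $0<l<k$. For every $F$ we have $|b_F|\ge lw$ and $|a_F-b_F|\ge(k-l)w$, so $|b_F|=lw$. Comparing two sets $F$ which differ in one element, we see that $b$ is a multiple of $\one$. Moreover, $x^b\in Q_F^l$ and $|b_F|=lw$ imply that $b_F$ is a sum of $l$ elements of $G_F$. So $l$ is a common period, a contradiction.
\end{proof}

\begin{Example}
Let $2\le p\le m+1$. The periods of
\[
\{(m+1,m-1),\ (m+1-p,m-1+p)\}
\]
are the multiples of $p$. Let $n=3$, let $m\ge4$ be even, and use $p=m-1,m,m+1$ for the three sets $F$. Add the powers $x_i^{2m+1}$, $i\in F$, to the generators of $Q_F$. Then $\bigcap_FQ_F$ has exponents at most $2m+1$, and its ordinary symbolic Rees algebra needs a generator of degree $m^3-m$.
\end{Example}

In general we shall not need coprime periods. Arithmetic progressions suffice, by the following classical estimate.

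\begin{Lemma}\label{lcm}
Let $X_0,\ldots,X_{r-1}$ be nonzero integers in arithmetic progression with difference $s\ne0$. Then $\lcm(X_0,\ldots,X_{r-1})\ge(|s|r)^{-r}\prod_i|X_i|$.
\end{Lemma}

\begin{proof}
The nonzero number
\[
\sum_i(-1)^i\binom{r-1}i\frac1{X_i}=\frac{s^{r-1}(r-1)!}{\prod_iX_i}
\]
becomes an integer when multiplied by the least common multiple.
\end{proof}

\begin{Proposition}\label{sparse}
Let $h\ge2$, let $b\ge8$ be even, and let $Y$ be odd with $0<Y<b^{h/3}$. Put
\[
X=6\,\frac{1-(-b)^h}{b+1}-Y.
\]
There exist a set $G\subset\NN^h$ of degree $8(b+1)$ and an integer $Z$ with $0<|Z|\le2Y^3$ such that $G$ has a period, and $X$ divides $kZ$ for every period $k$ of $G$.
\end{Proposition}

\begin{proof}
The $b^{h-1}$ sums $\sum_{l=0}^{h-2}\delta_l(-b)^l$ with $0\le\delta_l<b$ are distinct, and the largest exceeds the smallest by $b^{h-1}-1$. So they form an interval of integers containing $0$. Its upper end is $b-1$ if $h\le3$, and is at least $b^{h/3}$ if $h\ge4$. Thus we can write
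\[
Y=\sum_{l=0}^{h-2}\delta_l(-b)^l,\qquad\text{and we put}\qquad Z=\sum_{l=0}^{h-2}\delta_l(-b)^{\lceil l/2\rceil}.
\]
Since $Z\equiv Y\pmod b$, the number $Z$ is odd. If $Y<b$, then $Z=Y$. Otherwise let $l$ be maximal with $\delta_l\ne0$. Then
\[
Y\ge b^l-(b-1)(b^{l-1}+b^{l-3}+\cdots)\ge b^l/(b+1),
\]
and so $|Z|<b^{l+1}\le b(b+1)Y\le2Y^3$.

Number the coordinates $0,\ldots,h-1$. Put $\ee_h=\ee_0$ and $f_j=b\ee_j+\ee_{j+1}$ for $0\le j<h$. For $0\le l\le h-2$ put
\[
u_l=f_i+\delta_l(\ee_{i+1}-\ee_i),\qquad\text{where }i=\lceil l/2\rceil .
\]
We also set $u_{h-1}=f_0$ and $\delta_{h-1}=0$. Let $G$ consist of the vectors
\begin{align*}
g_j&=8f_j&&(0\le j<\lceil h/2\rceil),\\
g_{h-1-s}&=6f_{h-1-s}+u_{2s}+u_{2s+1}&&(0\le s<\lfloor h/2\rfloor).
\end{align*}
They are nonnegative and have coordinate sum $8(b+1)$.

We first show that $G$ has a period. Write the matrix with columns $g_j$ as $\Lambda+R$, where $\Lambda$ is its diagonal part. The diagonal entries are at least $6b$. In any given coordinate at most five of the $u_l$ are nonzero, and their entries are at most $b$. So the row sums of $R$ are at most $5b+8\le6b$. Hence the map $y\mapsto\one-R\Lambda^{-1}y$ sends $[0,1]^h$ into itself, and it has a fixed point $y$. Then $(\Lambda+R)\Lambda^{-1}y=\one$. Thus $\one$ lies in the rational cone spanned by $G$, and $G$ has a period.

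To obtain the divisibility, put $\varepsilon_j=0$ for $j<\lceil h/2\rceil$, and
\[
\varepsilon_{h-1-s}=\delta_{2s}(-b)^s+\delta_{2s+1}(-b)^{s+1}\qquad(0\le s<\lfloor h/2\rfloor).
\]
Then $\sum_j\varepsilon_j=Z$ and $\sum_j(-b)^{h-1-j}\varepsilon_j=Y$. Define a linear form $\varphi$ by $\varphi(\ee_0)=6$ and $\varphi(f_j)=(b+1)\varepsilon_j$ for $j\le h-2$. For $i\le\lceil h/2\rceil$ we have $\varphi(\ee_i)=6(-b)^i$. It follows that
\[
\varphi(u_{2s}+u_{2s+1})=-6(b+1)\varepsilon_{h-1-s}.
\]
Applying $\varphi$ to the identity $\sum_j(-b)^{h-1-j}f_j=(1-(-b)^h)\ee_0$, we get
\[
\varphi(f_{h-1})=(b+1)(\varepsilon_{h-1}+X).
\]
Since $\sum_jf_j=(b+1)\one$, we conclude that
\[
\varphi(g_j)=0\quad(j\le h-2),\qquad\varphi(g_{h-1})=6(b+1)X,\qquad\varphi(\one)=Z+X.
\]
If $k$ is a period, then $\sum_j\lambda_jg_j=(8(b+1)k/h)\one$ with integers $\lambda_j$. Applying $\varphi$ gives $6hX\lambda_{h-1}=8k(Z+X)$. As $X$ is odd, it divides $kZ$.
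\end{proof}

\begin{Corollary}\label{examples}
Let $2\le h<n$ and $r=\binom nh$. Let $b\ge8$ be even, with $2r\le b^{h/3}$ and $8(b+1)<d$. There is an unmixed monomial ideal of height $h$ with exponents at most $d$ whose ordinary symbolic Rees algebra $A$ satisfies
\[
\gtype(A)\ge\Big(\frac{b^{h-1}}{32r^4}\Big)^r.
\]
\end{Corollary}

\begin{proof}
Assign the numbers $Y=1,3,\ldots,2r-1$ bijectively to the $h$-subsets $F$, and let $G_F,X_F,Z_F$ be given by Proposition \ref{sparse}. Then $|X_F|\ge b^{h-1}$ and $|Z_F|\le16r^3$. The ideal
\[
Q_F=(x^g:g\in G_F)+(x_i^d:i\in F)
\]
is $P_F$-primary. So $I=\bigcap_FQ_F$ is unmixed of height $h$, it has exponents at most $d$, and $I^{(k)}=\bigcap_FQ_F^k$. By Lemma \ref{period}, there is a positive integer $k\le\gtype(A)$ such that every $X_F$ divides $k\prod_{F'}Z_{F'}$. Now Lemma \ref{lcm} gives $k(16r^3)^r\ge(b^{h-1}/2r)^r$.
\end{proof}

\begin{Theorem}\label{ordinary}
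There are absolute constants $c,C>0$ such that
\[
(cd)^{e(n)}\le\gord(n,d)\le(Cd)^{e(n)}\qquad\text{for all }n\ge3,\ d\ge1.
\]
\end{Theorem}

\begin{proof}
The upper bound is in Corollary \ref{upper}. For the lower bound we take $c=2^{-21}$, so we may assume that $d>2^{21}$. Let $h=\lfloor n/2\rfloor+1$, and let $b$ be the largest even number with $8(b+1)<d$. Then $b\ge d/9\ge64$, and $2r\le2^{n+1}\le4^h\le b^{h/3}$. Also $32r^4\le2^{8h+1}\le2^{17(h-1)}$. Since $(h-1)r=e(n)$, Corollary \ref{examples} gives $\gord(n,d)\ge(2^{-17}b)^{e(n)}\ge(cd)^{e(n)}$.
\end{proof}

\begin{Corollary}
Fix $n\ge3$, and consider monomial ideals with exponents at most $d$, as $d\to\infty$.
\begin{enumerate}
\item[(a)] The largest generation type of a saturated Rees algebra has exact order $d^{n(n-2)}$.
\item[(b)] Let $2\le h<n$ and $(n,h)\ne(4,2)$. The largest generation type of the ordinary symbolic Rees algebra of an unmixed ideal of height $h$ has exact order $d^{(h-1)\binom nh}$.
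\end{enumerate}
\end{Corollary}

\begin{proof}
If $I$ is unmixed of height $n-1$, then $I^{(k)}=I^k:\mm^\infty$. So all the lower bounds follow from Corollary \ref{examples}. Corollary \ref{saturated} gives the upper bounds in (a) and in the case $h=n-1$ of (b). In the other cases $n\ge5$ and $\binom nh\ge\binom n2\ge n+5$. Then both $E$ and $\kappa$ are at most $(h-1)\binom nh$, and Theorem \ref{effective} applies.
\end{proof}

For $(n,h)=(4,2)$ these arguments only place the order between $d^6$ and $d^8$.

\section{Matrices with prescribed relations}

We say that an integer matrix $U$ \emph{forces} the positive integer $X$ if the system $U\lambda=0$ has a nonzero rational solution $\lambda\ge0$, and $X$ divides the coordinate sum $|\lambda|$ of every integer solution. We want to force all integers in a long interval by matrices with few rows and small entries.

We start from ill-conditioned matrices. Call an invertible square matrix $W$ \emph{$R$-ill-conditioned} if there is a real vector $u$ with $\|u\|_1=R$ and $\|Wu\|_\infty\le1$. Alon and Vu \cite[Section 2]{AV}, extending a construction of H\aa stad \cite{Ha}, proved that there are invertible $m\times m$ matrices with entries $\pm1$ whose inverses have an entry of absolute value at least $m^{m/2}2^{-(2+o(1))m}$. We use this in the following form.

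\begin{Theorem}[Alon--Vu]\label{alonvu}
There is $c_0>0$ such that for every $m$ there exists a $(c_0\sqrt m)^m$-ill-conditioned $m\times m$ matrix with entries $\pm1$.
\end{Theorem}

We also need a version with larger entries. Its proof follows the same idea of multiplying a Hadamard matrix by a triangular one.

\begin{Lemma}\label{ill}
Let $D\ge3$, $m\ge1$ and $R=(D-2)^{m-1}(m/4)^{m/2}$. There is an $R$-ill-conditioned $m\times m$ integer matrix with entries in $[-D,D]$.
\end{Lemma}

\begin{proof}
Let $m=\sum_jm_j$ with $m_j=2^{s_j}$ and $s_1>s_2>\cdots$. We have $\prod_jm_j^{m_j}\ge(m/4)^m$. Indeed, put $m'=m-m_1<m/2$. By induction and the convexity of $x\log x$, the product is at least $m_1^{m_1}(m'/4)^{m'}\ge(m/2)^m4^{-m'}$.

Let $Q$ and $T$ be the block diagonal matrices with blocks
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes s_j}\quad\text{and}\quad\begin{pmatrix}1&0\\1/2&1/2\end{pmatrix}^{\otimes s_j},
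\]
respectively. Then $Q$ is invertible and $TQ$ has entries $0$ and $1$. The matrix $T$ is nonnegative and lower triangular, its row sums are $1$, and $\det T=\prod_jm_j^{-m_j/2}$. Let $\Sigma$ have entries $1$ just below the diagonal and $0$ elsewhere. Then
\[
W=(T-(D-1)\Sigma)Q
\]
is an invertible integer matrix with entries in $[-D,D]$.

Put $u=W^{-1}\ee_1$ and $\eta=Qu$. Then $\eta_1=1$. If $0<\eta_1\le\cdots\le\eta_{i-1}$, then
\[
T_{ii}\eta_i=(D-1)\eta_{i-1}-\sum_{j<i}T_{ij}\eta_j\ge(D-2)\eta_{i-1},
\]
and in particular $\eta_i\ge\eta_{i-1}$. So this inequality holds for all $i\geq 2$, and
\[
\|u\|_1\ge\eta_m\ge(D-2)^{m-1}/\det T\ge R.
\]
Rescaling $u$ completes the proof.
\end{proof}

\begin{Lemma}\label{digits}
Let $W$ be an $R$-ill-conditioned $m\times m$ integer matrix with entries in $[-D,D]$, and let $2^s\ge2m$. For every integer $Y$ with $0\le Y\le RD^{s+1}/2$, there is an $(m+s)\times(m+s+1)$ integer matrix with entries in $[-D,D]$ which forces $(D+1)^s+Y$. Up to the signs of the columns, it contains $W$ as a submatrix.
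\end{Lemma}

\begin{proof}
Take $u$ with $\|u\|_1=R$ and $\|Wu\|_\infty\le1$. Round each coordinate of $(Y/R)u$ up or down so that the resulting integer vector $y$ still satisfies $\|y\|_1=Y$. Then
\[
\|Wy\|_\infty\le Y/R+mD\le D(D+1)^s.
\]
Define $\xi=(\xi_0,\ldots,\xi_s)$ by $\xi_0=1$ and
\begin{equation}\label{xi}
\xi_j=D(\xi_0+\cdots+\xi_{j-1})\qquad(1\le j\le s).
\end{equation}
Then $|\xi|=(D+1)^s$. By induction on $s$, every integer between $0$ and $D|\xi|$ is a combination of the $\xi_j$ with coefficients in $\{0,\ldots,D\}$. Hence
\begin{equation}\label{Wy}
Wy=V\xi
\end{equation}
for some integer matrix $V$ with entries in $[-D,D]$.

Regard \eqref{xi} and \eqref{Wy} as a homogeneous system in $(\xi,y)$. A solution is determined by $\xi_0$, so the integer solutions are the integer multiples of the one just constructed. Changing the signs of the columns where $y$ is negative, we obtain a matrix which forces $|\xi|+\|y\|_1$.
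\end{proof}

The next lemma is needed only for small $d$.

\begin{Lemma}\label{signs}
Let $m\ge2$ and $1\le s\le m$. Let $U$ be an $(m+s)\times(m+s+1)$ matrix with entries $0,\pm1$ which forces $X$ and has an $m\times m$ submatrix without zeros. Then $X$ is forced by a matrix with entries $\pm1$, all column sums zero, and $m+O(s+\sqrt{m\log m})$ rows. The implied constant is absolute.
\end{Lemma}

\begin{proof}
We shall twice use the following operation on a system in unknowns $\lambda$ which forces $X$. Given row vectors $\tau_1,\ldots,\tau_p$ with entries $0,\pm1$, add new unknowns $\alpha_i,\beta_i$ and the equations
\begin{equation}\label{extend}
\tau_i\lambda-\alpha_i+\beta_i=0,\qquad|\lambda|-\alpha_i-\beta_i=0\qquad(1\le i\le p).
\end{equation}
A nonnegative rational solution extends to a nonnegative rational solution, and the sum of all unknowns is $(p+1)|\lambda|$. So the new system forces $X$. We call the $m$ columns of the given submatrix the \emph{main} columns.

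First we remove the zeros from the main columns. Write the $s$ rows outside the submatrix as $(\tau_i-\tau_i')/2$, where $\tau_i$ and $\tau_i'$ have entries $\pm1$. Apply \eqref{extend}, and replace the $i$th of these rows by the equation $\tau_i'\lambda-\alpha_i+\beta_i=0$. This replacement does not change the solutions. There are now $m'=m+3s$ rows and $m'+1$ columns, and the main columns contain no zeros.

Next we make the column sums zero. Multiply the rows by independent random signs. By Hoeffding's inequality, a given column sum exceeds $p$ in absolute value with probability at most $2\exp(-p^2/2m')$. So we may assume that all column sums lie in $[-p,p]$, where $p=O(\sqrt{m\log m})$ and $p\equiv m'\pmod2$. The sums of the main columns have the parity of $p$. Hence the sum of all rows can be written as $-(\tau_1+\cdots+\tau_p)$, where the new $\tau_i$ have entries $0,\pm1$ and have no zeros in the main columns. Let $\lambda$ now denote all current unknowns, and let $\tau$ be one of the current rows. Apply \eqref{extend}, listing each equation $|\lambda|-\alpha_i-\beta_i=0$ twice with opposite signs. The sum of all equations is then $\sum_i(\beta_i-\alpha_i)=0$. Therefore the two equations
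\[
\tau\lambda+\sum_i(\alpha_i-\beta_i)=0,\qquad-\tau\lambda=0
\]
are redundant. After adding them, all column sums are zero, and the main columns still contain no zeros. In particular the number of rows is even. There are $m+O(s+p)$ rows, and $O(s+p)$ columns contain zeros.

Finally, let $z$ be a column containing zeros. Their number is even, so $z=(z'+z'')/2$ with vectors $z',z''$ which have entries $\pm1$ and sum zero. Replace $z$ by the two columns $z',z''$. Choose a row in which $z$ was zero, and interchange its entries in these two columns. Append the resulting row and its negative to the matrix, keeping the original row. The new rows impose $\lambda_{z'}=\lambda_{z''}$, and the solutions correspond to the old ones by $\lambda_z=\lambda_{z'}+\lambda_{z''}$. So the new matrix forces $X$. Its column sums are zero, it has two more rows, and one column fewer contains zeros. Repeating this step finishes the proof.
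\end{proof}

\section{Symbolic powers with respect to an ideal}

In this section $c_1,c_2,c_3$ denote absolute constants in $(0,1]$. We first translate the results of Section 4 into a statement about periods.

\begin{Proposition}\label{dense}
Let $h$ exceed a suitable absolute constant, and let $d\ge2$. If $d\le12$, assume that $h$ is even. There exist $w\ge1$ and an interval of at least $(c_1d\sqrt h)^{h-1}$ positive integers with the following property. For each $X$ in the interval there is a set $G\subset\{0,\ldots,d-1\}^h$ of degree $w$ which has a period, and all of whose periods are divisible by $X$.
\end{Proposition}

\begin{proof}
Put $s=\lceil\log_2(2h)\rceil$. In both cases below we choose $m$ with $h-m=o(h/\log h)$, so that $m^{m/2}\ge(c_2\sqrt h)^{h-1}$.

Suppose that $d\ge13$. Let $D=\lfloor(d-1)/4\rfloor\ge3$ and $m=h-1-s$. By Lemmas \ref{ill} and \ref{digits}, every $X$ in an interval of at least
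\[
\tfrac12(D-2)^{m-1}D^{s+1}(m/4)^{m/2}\ge(D/3)^{h-1}(m/4)^{m/2}
\]
positive integers is forced by a matrix with $h-1$ rows and entries in $[-D,D]$. Replace each column $(z_1,\ldots,z_{h-1})$ by
\[
(z_1,\ z_2-z_1,\ \ldots,\ z_{h-1}-z_{h-2},\ -z_{h-1}).
\]
The new matrix $U$ has the same kernel, has zero column sums, and has entries in $[-2D,2D]$. Let $G$ consist of the vectors $z+2D\one$, where $z$ is a column of $U$. Here $w=2Dh$.

Suppose that $d\le12$, and let $m=h-\lceil h^{2/3}\rceil$. Apply Theorem \ref{alonvu}, Lemma \ref{digits} with $D=1$, and Lemma \ref{signs}. Every $X$ in an interval of at least $(c_0\sqrt m)^m/2$ positive integers is forced by a matrix $U$ with entries $\pm1$, zero column sums, and at most $h$ rows. The number of rows is even. By repeatedly appending a row of $U$ and its negative, we make this number equal to $h$. Let $G$ consist of the vectors $(z+\one)/2$, where $z$ is a column of $U$. Here $w=h/2$.

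In both cases the column sums of $U$ vanish. So a combination of the elements of $G$ with coefficient vector $\lambda$ is a multiple of $\one$ if and only if $U\lambda=0$. Since $U$ forces $X$, the assertion follows.
\end{proof}

\begin{Theorem}\label{general}
There are absolute constants $c,C>0$ such that
\[
(cd\sqrt n)^{e(n)}\le\gamma(n,d)\le(Cd\sqrt n)^{e(n)}\qquad\text{for all }n\ge3,\ d\ge2.
\]
\end{Theorem}

\begin{proof}
The upper bound is in Corollary \ref{upper}. For bounded $n$ the lower bound follows from Theorem \ref{ordinary}, so we assume that $n$ is large. Let $h=\lfloor n/2\rfloor+1$, except that we take $h=\lfloor n/2\rfloor$ if $d\le12$ and $\lfloor n/2\rfloor$ is even. Put $r=\binom nh\le2\cdot4^h$ and $M=(c_1d\sqrt h)^{h-1}$. Then $M\ge2r$.

Assign the $r$ largest integers of the interval in Proposition \ref{dense} bijectively to the $h$-subsets $F\subset[n]$. These integers $X_F$ are consecutive and at least $M/2$. Let $G_F\subset\NN^F$ be the corresponding sets of degree $w$, and put
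\[
I=\Big(x^g\prod_{i\notin F}x_i^d\ :\ |F|=h,\ g\in G_F\Big),\qquad J=\bigcap_{|F|=h+1}P_F.
\]
The ideal $I$ has exponents at most $d$. By Lemma \ref{reduction} we have $I^k:J^\infty=\bigcap_{|F|=h}I_F^k$.

The ideal $I_F$ is generated by the monomials $x^g$ with $g\in G_F$, and by one monomial for each $F'\ne F$ and $g\in G_{F'}$. All entries of $g$ are less than $d$, and $|F\setminus F'|=|F'\setminus F|>0$. So the degree of the latter monomial is
\[
|g_{F\cap F'}|+d\,|F\setminus F'|>|g|=w.
\]
Thus Lemma \ref{period} applies with $Q_F=I_F$. Together with Lemma \ref{lcm} it gives
\[
\gamma(n,d)\ge\lcm(X_F:|F|=h)\ge\Big(\frac M{2r}\Big)^r\ge(c_3d\sqrt n)^{(h-1)r}.
\]
If $h=\lfloor n/2\rfloor+1$, then $(h-1)r=e(n)$ and we are done. Otherwise $d\le12$, and \eqref{ratio} gives $(1-1/h)e(n)\le(h-1)r\le e(n)$. Since $(12\sqrt n)^{1/h}$ is bounded, the assertion follows with a smaller constant.
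\end{proof}

\begin{Remark}
By \cite[Theorems 2.1 and 3.2]{HHT}, some Veronese subalgebra $A^{(l)}$ of a symbolic Rees algebra of a monomial ideal is standard graded. All our lower bounds also hold for the least such $l$. Indeed, in the situation of Lemma \ref{period}, the monomial $(x^at^k)^l$ is then a product of $k$ monomials of $A$ of degree $l$. The proof of that lemma shows that $l$ is a common period, so $l\ge k$.
\end{Remark}

\end{document}
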